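\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathsf{F}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Approximation Algorithms for\\
Maximum Independent Set of Pseudo-Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Har-Peled showed that a maximum-weight independent set of $n$
planar objects with union complexity $u(n)$ can be approximated within a
factor of $O(u(n)/n)$, in randomized cubic time. We give an elementary proof
that invokes no outside result. The algorithm consists of two greedy loops,
and it runs in \emph{deterministic} cubic time.

For pseudo-disks, we also shorten the analysis of their local-search PTAS,
and we show that the weighted problem reduces to the unweighted one. This
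gives a second proof of the constant-factor approximation, based on
planarity alone, and brings the factor down to $4+\eps$.
\end{abstract}

\section{Introduction}

Consider a family $\F$ of $n$ objects in the plane, where each object $f$
has a weight $w(f)>0$. A subfamily is \emph{independent} if its members are
pairwise disjoint. We want to approximate $\opt$, the largest weight of an
independent subfamily.

Disks and other fat objects admit approximation schemes \cite{C03,EJS05},
which exploit the sizes of the objects. \emph{Pseudo-disks}, that is, regions
whose boundaries meet at most twice per pair, come with no such notion of
size. Chan and Har-Peled \cite{CH12} used the complexity of the union
instead. Their main theorem \cite[Theorem~4.4]{CH12} says that for objects
with union complexity $u(\cdot)$, an independent set of weight
$\Omega((n/u(n))\,\opt)$ can be found in $O(n^3)$ time by a randomized
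algorithm, and in polynomial time by a deterministic one. For pseudo-disks
the factor is constant. They also proved that local search is a PTAS for
unweighted pseudo-disks \cite[Theorem~3.6]{CH12}. We give simpler proofs of
both theorems.

\paragraph{Independent set via doubling.}
The original proof of the main theorem solves a linear program (LP), orders
the objects by ``resistance'', and rounds at random. The cubic time relies on
the LP solver of Koufogiannakis and Young \cite{KY14}, and the deterministic
version on conditional expectations. The shortest proof we know is the recent
one of Bhore, Chan and Manurangsi \cite{BCM26}, modeled on the conference
version of \cite{CH12}. It solves the LP, rounds with one random sample,
analyzes the conflicts with a second sample, and integrates over weight
thresholds. It too has to be derandomized afterwards.

In Section~\ref{sec:doubling} we instead put a price on each of $O(n^2)$
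points. We repeatedly take the object with the best ratio of weight to price,
and double the prices inside it. The resulting multiset has weight
$\Omega(\opt\cdot\log n)$ and covers each of these points $O(\log n)$ times.
We color it greedily and keep the heaviest color class, and the two
logarithms cancel. The analysis consists of two short lemmas, one about
weights and one about geometry. There is no LP solver, no randomized rounding
and no derandomization, and a single algorithm meets both time bounds of the
theorem.

\paragraph{Independent set via local search.}
The PTAS is analyzed in \cite{CH12} by applying Frederickson's division
theorem \cite{F87} to a planar graph defined by two solutions. In
Section~\ref{sec:local} we split subsets of the optimal solution only. Then
there are no boundaries of pieces to control, and the ordinary separator
theorem is enough.

\paragraph{Independent set via peeling.}
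Local search can handle weighted pseudo-disks as well
(Section~\ref{sec:peeling}). Ignore the weights, and find an independent set
$L$ of nearly maximum \emph{size}. By planarity, every independent set has
$O(|L|)$ intersections with $L$. On the other hand, every independent set can
be extended so that it has at least $|L|$ of them. Thus, if the weight of an
object were the number of members of $L$ that it meets, any solution could be
completed to a good one. We peel a multiple of this weight function off $w$
and recurse. This argument uses no sampling and no bound on the union, and
the algorithm reads only the intersection graph. It does not give cubic time
or cover general union complexity, so it complements
Section~\ref{sec:doubling} without replacing it.

\paragraph{Discussion.}
The ingredients of Section~\ref{sec:doubling} are classical, and the
simplification comes from combining them. The doubling loop is the
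multiplicative-weights method of Garg and K\"onemann \cite{GK07} with a coarse
step; see \cite{BG95,CHQ20} for geometric uses. The coloring bound comes from
the Clarkson--Shor technique \cite{CS89,S91,MP13}, and it is the integral
counterpart of \cite[Lemma~4.1]{CH12}. Coloring a multiset of low depth is a
known way to round for rectangles \cite{LNO04,CW21}.

Peeling is an instance of the local-ratio technique \cite{BBFNS01}. Reducing
weights around a whole independent set at once appears in distributed
algorithms for graphs of bounded degree \cite{BCGS17,KKSS19}. The closest
geometric result is Pinchasi's theorem \cite{P14} that some pseudo-disk in
the family meets at most $156$ pairwise disjoint others. Together with
\cite{YB12}, it also gives a constant factor without an LP. Our argument
avoids that theorem by averaging over a large independent set. To our
knowledge, this reduction and the factor $4+\eps$ are new. We do not revisit
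the results of \cite{CH12} on fat objects, piercing, rectangles, or the
discrete and submodular variants.

\section{Preliminaries}

An \emph{object} is a compact region bounded by a constant number of disjoint
Jordan curves. Objects may contain one another. As needed already for writing
down the LP of \cite{CH12}, we assume that constant time suffices to test
whether two objects intersect, to find a point on a boundary curve or a
crossing of two boundaries, and to test whether such a point lies in an
object. For a function $h$ and a set or multiset $X$, we write
$h(X)=\sum_{x\in X}h(x)$.

In Section~\ref{sec:doubling} the boundaries are in general position. The
\emph{union complexity} of a set of objects is the number of arcs on the
boundary of its union. It is at least the number of vertices on that
boundary. As in \cite{CH12}, any $k$ objects of $\F$ have union complexity at
most $u(k)$, where $u(k)/k$ is non-decreasing. Put
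\[
   \varrho=u(n)/n .
\]
We use only that any $k$ objects of $\F$ have union complexity at most
$\varrho k$. In particular, each object has at most $\varrho$ boundary
curves, and $\varrho\ge1$.

\section{Approximation by Doubling: Weighted Case}
\label{sec:doubling}

\subsection{The algorithm}

Assume $n\ge2$. Choose a point, called a \emph{marker}, on every boundary
curve of every object. For every two objects whose boundaries cross, choose
one of the crossings. Let $P$ be the list of all these points, and let
$m=|P|$, so that $2\le m=O(n^2)$.

Each point $p\in P$ has a \emph{price} $\pi(p)$, initially $1$. The price
$\pi(f)$ of an object is the total price of the points of $P$ that it
contains. Let $M$ be a multiset of objects, initially empty.

\begin{enumerate}
\item While $\pi(P)\le m^2$: pick an object $f$ that maximizes
      $w(f)/\pi(f)$, add a copy of $f$ to $M$, and double the price of every
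      point of $P$ in $f$.
\item Order $M$ by repeatedly removing a copy that intersects the fewest
      remaining copies. In the reverse order, give each copy the first color
      not yet given to a copy that it intersects.
\end{enumerate}
The output is the heaviest color class. Two copies of one object intersect,
so this is an independent subset of $\F$.

\subsection{Analysis}

Let $D=\log_2(2m^2)$, and note that $D\le5\ln m$.

\begin{lemma}\label{lem:doubling}
After the first loop, every point of $P$ lies in at most $D$ copies of $M$,
and $w(M)\ge\opt\cdot\ln m$.
\end{lemma}

\begin{proof}
A point that lies in $j$ copies has price $2^j$, and the final total price is
at most $2m^2$. This gives the first claim.

The objects of an optimal solution are disjoint, so at any time their prices
add up to at most $\pi(P)$. Their weights add up to $\opt$. Hence the chosen
object satisfies $w(f)/\pi(f)\ge\opt/\pi(P)$, and the iteration multiplies
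$\pi(P)$ by
\[
   1+\frac{\pi(f)}{\pi(P)}\;\le\;1+\frac{w(f)}{\opt}\;\le\;e^{w(f)/\opt}.
\]
Since $\pi(P)$ grows from $m$ to more than $m^2$, we get
$e^{w(M)/\opt}\ge m$.
\end{proof}

\begin{lemma}\label{lem:colors}
The second loop uses at most $10\varrho D$ colors.
\end{lemma}

\begin{proof}
Consider any $N\ge1$ copies from $M$. It suffices to show that one of them
intersects at most $10\varrho D-1$ of the others.

Let $K$ be the number of pairs of these copies whose boundaries cross. Sample
each of the $N$ copies independently with probability $q=1/(2D)$. Take a
crossing pair, with its chosen crossing $p\in P$. With probability at least
$q^2(1-qD)=q^2/2$, the sampled copies containing $p$ are exactly these two.
In that case $p$ is a vertex of the union of the sample, and it determines
the pair. The expected number of vertices of the union is at most
$\varrho qN$. Therefore $Kq^2/2\le\varrho qN$, that is, $K\le4\varrho DN$.

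If two copies intersect and their boundaries do not cross, then one of them
contains a whole boundary curve of the other, and hence a marker of the
other. Each copy has at most $\varrho$ markers, so there are at most
$\varrho(D-1)N$ such pairs. On average, then, a copy intersects at most
$8\varrho D+2\varrho(D-1)\le10\varrho D-2$ others.
\end{proof}

By the two lemmas, the heaviest color class has weight at least
\[
   \frac{w(M)}{10\varrho D}\;\ge\;\frac{\opt\cdot\ln m}{10\varrho D}
   \;\ge\;\frac{\opt}{50\varrho}.
\]

\subsection{Remarks}

\paragraph{Running time.}
We list the points of $P$ in each object in $O(nm)=O(n^3)$ time. Every object
contains a marker, so $|M|\le nD$, and the coloring takes
$O(|M|^2)=O(n^2\log^2n)$ time. The first loop doubles a price at most $mD$
times in total. Updating all $n$ object prices after each doubling would give
$O(n^3\log n)$ time.

A standard table (the ``Four Russians'' trick) removes the logarithm. Split
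$\F$ into $O(n/\log n)$ groups of at most $\lceil\frac12\log_2n\rceil$
objects. For each group, classify the points of $P$ by which objects of the
group contain them, and store the total price of each of the $O(\sqrt n)$
classes. This takes $O(nm)$ time to set up. A doubling changes one entry per
group. After each iteration, we recompute the price of every object as a sum
of $O(\sqrt n)$ entries. The first loop now takes
$O(mD\cdot n/\log n+nD\cdot n^{3/2})=O(n^3)$ time.

\paragraph{Comparison with the LP.}
Suppose that $x\ge0$ satisfies $\sum_{f\ni p}x_f\le1$ for all $p\in P$. Then
$\sum_fx_f\pi(f)\le\pi(P)$, so the proof of Lemma~\ref{lem:doubling} works
with $\sum_fx_fw(f)$ in place of $\opt$. The guarantee therefore holds
against the fractional optimum too, as it does in \cite{CH12}.

\bigskip
This establishes the main theorem.

\begin{theorem}\label{thm:main}
For any $n$ weighted objects in the plane with union complexity $u(\cdot)$, a
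deterministic algorithm finds, in $O(n^3)$ time, an independent set of weight
at least $\dfrac{n}{50\,u(n)}\,\opt$.
\end{theorem}

Any $k$ pseudo-disks have union complexity at most $6k$ \cite{KLPS86}, which
gives the following.

\begin{corollary}
A maximum-weight independent set of $n$ pseudo-disks can be approximated
within a constant factor in deterministic $O(n^3)$ time.
\end{corollary}

\section{Approximation by Local Search: Unweighted Case}
\label{sec:local}

From here on $\F$ is \emph{admissible}: each object is bounded by a single
Jordan curve, and $f\setminus g$ is connected whenever neither of $f,g$
contains the other. Pseudo-disks are admissible, since at most one arc of
$\partial g$ runs through the interior of $f$.

\subsection{The algorithm}

An independent set $L$ is \emph{$b$-locally optimal} if every independent set
$T\subseteq\F$ with $|T|\le b+1$ meets at least $|T|$ objects of $L$. Start
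with any independent set $L$. While some $T$ violates the condition, remove
from $L$ the objects that $T$ meets, and insert $T$. Each exchange increases
$|L|$, so the search ends in $n^{O(b)}$ time. This is the algorithm of
\cite{CH12}.

\subsection{Analysis}

For independent sets $S$ and $L$, let $G(S,L)$ be the bipartite graph with
sides $S$ and $L$ in which intersecting objects are adjacent. An object of
$S\cap L$ appears on both sides, and its two vertices are adjacent.

The next lemma and its use of cores come from \cite[Lemma~3.4]{CH12}. We
include a proof, allowing nested objects. It uses two standard facts.
\emph{Janiszewski's theorem} \cite{N51} says that if two compact subsets of
the sphere have connected complements and a connected intersection, then
their union has a connected complement. By the \emph{Hanani--Tutte theorem}
\cite{T70}, a graph is planar if it can be drawn so that edges with no common
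endpoint are disjoint.

\begin{lemma}\label{lem:planar}
The graph $G(S,L)$ is planar.
\end{lemma}

\begin{proof}
An object contained in an object of the other side has degree one. Deleting
all such vertices does not affect planarity, so assume there are none.

We claim that $f\setminus\bigcup L'$ is path-connected for every $f\in S$ and
$L'\subseteq L$. A relatively open subset of the closed disk $f$ is
connected, and then path-connected, exactly when its part in the interior of
$f$ is connected. Let $E$ be the complement of that interior in the sphere.
Each set $E\cup g$ with $g\in L'$ has a connected complement, and any two of
them intersect in the connected set $E$. Adding these sets one at a time, we
obtain the claim from Janiszewski's theorem.

The \emph{core} $f\setminus\bigcup L$ of $f$ is non-empty, because $f$ is
connected and lies in no single object of $L$. Place the vertex of each
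$f\in S$ in its core, and the vertex of each $g\in L$ in $g$. If $f$ meets
$g$, the claim for $L'=L\setminus\{g\}$ lets us draw the edge $fg$ within the
union of $g$ and the core of $f$. The cores and the objects of $L$ are
pairwise disjoint, so edges with no common endpoint are disjoint.
\end{proof}

We use the planar separator theorem with unit costs on a subset of the
vertices.

\begin{lemma}[\cite{LT79}]\label{lem:separator}
Let $T$ be a set of vertices in a planar graph with $N$ vertices. The
vertices can be partitioned into $V_1,V_2,X$ so that no edge joins $V_1$ to
$V_2$, each $V_i$ contains at most $2|T|/3$ vertices of $T$, and
$|X|\le\sqrt{8N}$.
\end{lemma}

Let $S$ be a maximum independent set, and let $L$ be $b$-locally optimal. For
$T\subseteq S$, let $\Gamma(T)$ be its set of neighbors in $G(S,L)$, and put
$\delta(T)=|T|-|\Gamma(T)|$.

Suppose that $\delta(T)>0$. Then $|T|>b$ by local optimality, and the
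subgraph on $T\cup\Gamma(T)$ has fewer than $2|T|$ vertices. Apply
Lemma~\ref{lem:separator} to this subgraph, and let $T_i=T\cap V_i$. The
separator $X$ contains both the remaining vertices of $T$ and all common
neighbors of $T_1$ and $T_2$. Hence
\[
   \delta(T)\;\le\;\delta(T_1)+\delta(T_2)+|X|
   \;\le\;\delta(T_1)+\delta(T_2)+4\sqrt{|T|}.
\]
Starting from $S$, split sets in this way until all of them have
$\delta\le0$. As in \cite{LT80}, pay for splitting $T$ by charging
$4/\sqrt{|T|}$ to each of its members. The split sets that contain a given
object have sizes above $b$, and these sizes shrink by a factor of at least
$3/2$ each time. Therefore
\[
   |S|-|L|\;\le\;\delta(S)\;\le\;
   |S|\cdot\frac{4}{\sqrt b}\sum_{j\ge0}\Bigl(\frac23\Bigr)^{j/2}
   \;\le\;\frac{22}{\sqrt b}\,|S| .
\]

\begin{theorem}\label{thm:ptas}
In an unweighted admissible family of $n$ objects, every $b$-locally optimal
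set has size at least $(1-22/\sqrt b)\,\opt$. Thus local search finds an
independent set of size at least $(1-\eps)\,\opt$ in $n^{O(1/\eps^2)}$ time.
\end{theorem}

For a constant factor, Euler's formula can replace the separator theorem. It
bounds the number of edges of a simple planar graph on $N$ vertices by $3N$,
and by $2N$ if the graph is bipartite. Counts of the following kind appear in
\cite{AM06,BGMR17}.

\begin{lemma}\label{lem:euler}
If $L$ is $2$-locally optimal, then $|S|\le9|L|$ for every independent set
$S$.
\end{lemma}

\begin{proof}
Classify the objects of $S$ by their degrees in $G(S,L)$. By local
optimality, none has degree zero, and no two of degree one share their
neighbor. So at most $|L|$ have degree one. Those of degree two can be viewed
as the edges of a planar multigraph on $L$. No three of these edges are
parallel, again by local optimality, so there are at most $6|L|$ of them.
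Finally, if $s$ objects have degree at least three, then $3s\le2(s+|L|)$, and
so $s\le2|L|$.
\end{proof}

\section{Approximation by Peeling: Weighted Pseudo-Disks}
\label{sec:peeling}

\subsection{The algorithm}

The procedure takes an admissible family $\F$ with real weights $w$.

\begin{enumerate}
\item Discard from $\F$ all objects with $w(f)\le0$. If none remain, return
      $\emptyset$.
\item Ignoring the weights, compute a $b$-locally optimal set
      $L\subseteq\F$. Let $d(f)$ be the number of objects of $L$ that $f$
      intersects. In particular, $d(g)=1$ for $g\in L$.
\item Let $\lambda=\min_{g\in L}w(g)$. Recurse on $\F$ with the weights
      $w'=w-\lambda d$, and let $I'$ be the result.
\item Return the set $I$ that consists of $I'$ and all objects of $L$ that
      intersect no object of $I'$.
\end{enumerate}
The set $I$ is independent. The lightest object of $L$ has $w'=0$, so at most
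$n$ calls get past the first step.

\subsection{Analysis}

\begin{lemma}\label{lem:peeling}
Suppose that, in every call, each independent set of the remaining objects
has size at most $c|L|$. Then $w(S)\le(2c+2)\,w(I)$ for every independent set
$S\subseteq\F$.
\end{lemma}

\begin{proof}
Put $C=2c+2$, and use induction on the depth of the recursion. Dropping the
discarded objects from $S$ does not lower $w(S)$, so assume that $S$ contains
none of them. This also settles the case in which no object remains.

The number of edges of the planar bipartite graph $G(S,L)$ is $d(S)$, so
\[
   d(S)\;\le\;2(|S|+|L|)\;\le\;C|L| .
\]
Every object of $L$ intersects an object of $I$, possibly itself, so
$d(I)\ge|L|$. Since $w'\ge0$ on $L$, we have $w'(I)\ge w'(I')$. By induction,
$w'(S)\le C\,w'(I')$. Together these give
\[
   w(S)\;=\;w'(S)+\lambda\,d(S)\;\le\;C\,w'(I)+C\lambda\,d(I)\;=\;C\,w(I).
   \qedhere
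\]
\end{proof}

By Lemma~\ref{lem:euler}, we may take $c=9$ when $b=2$. By
Theorem~\ref{thm:ptas}, we may take $c=1+\eps/2$ for some $b=O(1/\eps^2)$.

\subsection{Remarks}

\paragraph{Running time.}
Start each local search from the surviving objects of the previous set $L$.
Then $|L|$ grows with every exchange, drops only when an object is discarded,
and ends at zero. So there are at most $n$ exchanges and at most $n$
unsuccessful searches in total. Each search takes $n^{O(b)}$ time. For $b=2$
it takes $O(n^3)$ time: list the neighbors in $L$ of every object, ignore the
objects with more than two, and test each set of at most three objects in
constant time.

\bigskip
We conclude with the resulting bounds.

\begin{theorem}
Given only the weights and the intersection graph of $n$ pseudo-disks, or of
any admissible family, one can deterministically find an independent set of
weight at least $\opt/20$ in $O(n^4)$ time, and one of weight at least
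$\opt/(4+\eps)$ in $n^{O(1/\eps^2)}$ time.
\end{theorem}

\end{document}
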